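\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cU}{\mathcal{U}}
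\newcommand{\bC}{\mathbb{C}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\isim}{\sim^{\mathrm{i}}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QCoh}{QCoh}\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Cone}{Cone}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gl}{gl}\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Phase gaps and quasi-convergence]{Phase gaps and quasi-convergence of stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halpern-Leistner, Jiang and Robotis obtain semiorthogonal decompositions from quasi-convergent paths of stability conditions. We show that a single stability condition is enough. For a generator $G$ of a smooth dg-category there is a constant $d$ such that any gap longer than $d$ among the Harder--Narasimhan phases of $G$ produces a semiorthogonal decomposition, from which the stability condition is glued. For a suitable sum of line bundles on a smooth projective variety $X$ one can take $d=\dim X$, and this is optimal. Under a generation hypothesis that requires neither smoothness nor properness, we also prove that every quasi-convergent path is eventually glued, and that such paths produce exactly the decompositions whose factors admit stability conditions.
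\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A semiorthogonal decomposition $\cC=\langle\cC_1,\dots,\cC_n\rangle$ filters each object $E$ of a triangulated category by objects $\pi_iE\in\cC_i$. A Bridgeland stability condition \cite{Br07} filters each object by its Harder--Narasimhan (HN) factors. Halpern-Leistner, Jiang and Robotis \cite{HLJR} showed that filtrations of the second kind can degenerate to filtrations of the first kind: every \emph{quasi-convergent} path in $\Stab_\Lambda(\cC)$ determines a semiorthogonal decomposition. For smooth and proper $\cC$ they also proved that every \emph{polarizable} decomposition, meaning one whose factors admit stability conditions, arises in this way. These results underlie the noncommutative minimal model program \cite{HL23}.

This picture has three limitations. First, quasi-convergence is a condition on all objects of $\cC$ in the limit $t\to\infty$. Second, the decomposition is shown to be polarizable only when the path is numerical, has a support property, and has a single rate of mass growth in each factor. The path is shown to be eventually glued only when, in addition, $\cC$ is smooth and proper and a uniform phase bound holds \cite[Prop.~3.14]{HLJR}. Third, the converse excludes singular varieties and algebras of infinite global dimension.

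The purpose of this paper is to remove these limitations. The main point is that quasi-convergence can be replaced by \emph{one inequality, for one object, at one stability condition}. For example, let $X$ be a smooth projective variety and let $G=\bigoplus_{|j|\le m}\cO_X(j)$, with $m$ large and fixed. We prove that if two consecutive HN phases of $G$ differ by more than $\dim X$, then the HN factors on the two sides of this gap generate a polarizable decomposition of $\Db(X)$.

In general the role of $\dim X$ is played by an invariant of a generator, its \emph{breadth} (Definition~\ref{D:breadth}). Roughly, $G$ has breadth at most $d$ if every cohomological functor that vanishes on $d$ consecutive shifts of $G$ splits into two parts, one on each side.

\begin{introthm}[= Theorem~\ref{T:gap}]\label{T:A}
Let $G\in\cC$ have breadth at most $d$. Fix real numbers $\theta_1,\dots,\theta_{n-1}$ with $\theta_i+d<\theta_{i+1}$, and let $I_1<\dots<I_n$ be the intervals that remain when the gaps $(\theta_i,\theta_i+d]$ are removed from $\bR$. Restriction and gluing are mutually inverse bijections between
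\begin{enumerate}
\item pre-stability conditions $\sigma$ on $\cC$ for which the HN phases of $G$ lie in $I_1\cup\dots\cup I_n$; and
\item decompositions $\cC=\langle\cC_1,\dots,\cC_n\rangle$, together with pre-stability conditions $\sigma_i$ on $\cC_i$ for which the HN phases of $\pi_iG$ lie in $I_i$.
\end{enumerate}
The factor $\cC_i$ is generated by the HN factors of $G$ with phase in $I_i$. If $\sigma$ has the support property, then so does each $\sigma_i$.
\end{introthm}

The constant $d$ depends neither on the stability condition nor on the decomposition. The next result shows that it is finite in many settings, and gives its optimal value for varieties.

\begin{introthm}[= \S\ref{S:breadth} + \S\ref{S:varieties}]\label{T:B}
\leavevmode
\begin{enumerate}
\item Every generator of $\Perf(R)$, for a smooth dg-algebra $R$ over a field, has finite breadth. So does every generator of $\Db(\Coh X)$, for a separated scheme $X$ of finite type over a field.
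\item If $\cA$ is an Abelian category of finite length with finitely many simple objects, then their sum has breadth $1$ in $\Db(\cA)$.
\item If $X$ is a smooth projective variety of dimension $d\ge1$, then $\bigoplus_{|j|\le m}\cO_X(j)$ has breadth at most $d$ for $m\gg0$. In every dimension $d$ there is an $X$ on which Theorem~\ref{T:A} fails for gaps of any length less than $d$, for all $m\ge1$.
\end{enumerate}
\end{introthm}

For quasi-convergent paths a weaker hypothesis suffices. We call $\cC$ \emph{boundedly generated} if every object can be truncated with respect to some generator, up to summands and a bounded error (Definition~\ref{D:breadth}). This holds for all the categories in Theorem~\ref{T:B}. It also holds whenever $\cC$ has a strong generator $G$ with $\Hom(G[i],G)=0$ for $i\gg0$, or a bounded t-structure whose heart has finite length and finitely many simple objects.

\begin{introthm}[= Theorem~\ref{T:eventual} + Theorem~\ref{T:recover}]\label{T:C}
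Let $\cC$ be a boundedly generated triangulated category.
\begin{enumerate}
\item Every quasi-convergent path in $\Stab_\Lambda(\cC)$ is, for $t\gg0$, glued from stability conditions on the factors of its semiorthogonal decomposition.
\item Let $\cC=\langle\cC_1,\dots,\cC_n\rangle$, let $\sigma_i\in\Stab_{\Lambda_i}(\cC_i)$, and put $\Lambda=\bigoplus_i\Lambda_i$. There is a numerical quasi-convergent path in $\Stab_\Lambda(\cC)$ which recovers the decomposition and each $\sigma_i$ up to the action of $\bC$.
\end{enumerate}
Thus a decomposition comes from a quasi-convergent path \emph{if and only if} it is polarizable.
\end{introthm}

Part (2) extends \cite[Thm.~3.15]{HLJR} beyond smooth and proper categories. Part (1) strengthens \cite[Prop.~3.14]{HLJR} even in the smooth and proper case. One would like to drop the hypothesis on $\cC$ altogether, but both parts are then false, even for proper categories that have stability conditions (Proposition~\ref{P:counter}).

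We do not characterize the finer filtrations by mass growth that are constructed in \cite{HLJR}, and we do not claim that the paths on the factors in (1) converge modulo $\bC$.

\subsection*{Related work}
Gluing of stability conditions is due to Collins and Polishchuk \cite{CP10}; see \cite{EH26} for a recent development. The paths in Theorem~\ref{T:C}(2) are those of \cite{HLJR}. What is new there is the vanishing statement, Lemma~\ref{L:hombound}, that allows one to glue. Halpern-Leistner and Robotis \cite{HLR25} use gluing to describe neighborhoods of generic admissible points in a partial compactification of $\Stab(\cC)/\bC$. Kuznetsov, Liu and Perry \cite{KLP26} study when a t-structure induces t-structures on semiorthogonal components. In these results the decomposition is given in advance, whereas Theorem~\ref{T:A} produces it.

Bounded generation is modeled on Neeman's approximability, which has been used to prove that all bounded t-structures on various categories are equivalent \cite{Ne22,BCMPZ}. We also use tilting \cite{HRS96}, stupid truncations in the spirit of weight structures \cite{Bo10}, and resolutions of the diagonal as in \cite{BvdB03,Ro08}.

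\subsection*{Notation and Conventions}
Throughout, $\cC$ is an essentially small triangulated category; no enhancement is assumed. A \emph{generator} is an object that generates $\cC$ as a thick subcategory. For a class of objects $\cG$ and $I\subset\bZ$, let $[\cG]_I$ be the smallest strictly full subcategory that contains $0$ and all $G[i]$ with $G\in\cG$ and $i\in I$, and is closed under extensions and summands.

For objects or classes $U$ and $L$, we write $U*L$ for the class of all $E$ that fit in an exact triangle $U\to E\to L$. This operation is associative. We use two elementary facts.
\begin{itemize}
\item[(F1)] If $\Hom(L,U[1])=0$, then every object of $U*L$ is $U\oplus L$. In particular $U*L\subset L*U$.
\item[(F2)] Let $E$ be a summand of an object of $U*L$. If $\Hom(U,E)=0$, then $E$ is a summand of $L$. If $\Hom(E,L)=0$, then the induced map $U\to E$ is a split epimorphism.
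\end{itemize}

In a decomposition $\langle\cC_1,\dots,\cC_n\rangle$ we have $\Hom(\cC_j,\cC_i)=0$ for $i<j$. The projections $\pi_i$ are exact, and $E\in\pi_nE*\dots*\pi_1E$. Factors need not be admissible, and in Theorem~\ref{T:A} they may be zero. As in \cite{HLJR}, a stability condition is a pre-stability condition $(Z,\cP)$ that has the support property with respect to a surjection $v\colon K_0(\cC)\to\Lambda$ onto a lattice of finite rank. We put $\Lambda_i=v(K_0(\cC_i))$. The element $z\in\bC$ acts by multiplying $Z$ by $e^z$ and raising phases by $\Im(z)/\pi$.

\section{Semiorthogonal decompositions from gaps}

\subsection{Preliminaries on split slicings}

\begin{defn}
A slicing $\cP$ \emph{splits along} $\cC=\langle\cC_1,\dots,\cC_n\rangle$ if every semistable object is a direct sum of objects of the $\cC_i$. Its \emph{restrictions} are $\cP_i(\phi)=\cP(\phi)\cap\cC_i$.
\end{defn}

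The following is a variant of the gluing constructions in \cite{CP10} and \cite[\S3.2]{HLJR}.

\begin{lem}\label{L:split}
Restriction is a bijection from split slicings to tuples of slicings $\cP_i$ of $\cC_i$ such that
\begin{equation}\label{E:star}
\Hom(\cP_i(\phi),\cP_j(\psi))=0\qquad\text{whenever }i<j\text{ and }\psi\le\phi+1.
\end{equation}
The inverse is given by $\cP(\phi)=\bigoplus_i\cP_i(\phi)$.
\end{lem}

\begin{proof}
Suppose $\cP$ splits. Since $\cP(\phi)$ is closed under summands, $\pi_i\cP(\phi)\subset\cP_i(\phi)$. Applying $\pi_i$ to HN filtrations shows that $\cP_i$ is a slicing and that $\pi_i$ commutes with truncation.

To prove \eqref{E:star}, consider a triangle $B\to E\to A\to B[1]$ with $A\in\cP_i(\phi)$ and $B\in\cP_j(\psi-1)$. Then $\pi_iE=A$, $\pi_jE=B$, and the other projections vanish. If $\psi-1<\phi$, let $E'$ be the truncation of $E$ to phases $\ge\phi$. If $\psi-1=\phi$, then $E$ is semistable, and we let $E'$ be its summand in $\cC_i$. In both cases $E'\in\cC_i$ and $E'\to E\to A$ is an isomorphism. So $A\to B[1]$ is zero.

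Conversely, assume \eqref{E:star} and put $\cP(\phi)=\bigoplus_i\cP_i(\phi)$. By semiorthogonality, the vanishing in \eqref{E:star} holds for all $i\ne j$. Thus only the existence of HN filtrations needs proof. Concatenate the HN filtrations of $\pi_nE,\dots,\pi_1E$ to write $E\in A_1*\dots*A_N$. Terms from the same factor occur in order of strictly decreasing phase. So if $\phi(A_k)\le\phi(A_{k+1})$, these two terms come from different factors, and $\Hom(A_{k+1},A_k[1])=0$. By (F1) we can sort the terms by phase, and terms of equal phase then form a direct sum.
\end{proof}

Since $K_0(\cC)=\bigoplus_iK_0(\cC_i)$, the lemma extends to pre-stability conditions. We write $\sigma=\gl(\sigma_1,\dots,\sigma_n)$ for the split pre-stability condition with restrictions $\sigma_i$. It is glued in the sense of \cite{CP10}: its heart is generated by the hearts $\cP_i(0,1]$, and \eqref{E:star} gives $\Hom^{\le0}(\cP_i(0,1],\cP_j(0,1])=0$ for $i<j$.

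\begin{rem}\label{R:support}
If $\sigma\in\Stab_\Lambda(\cC)$ splits, then clearly $\sigma_i\in\Stab_{\Lambda_i}(\cC_i)$. The converse holds when $Z$ factors through $v$, for instance when $\Lambda=\bigoplus_i\Lambda_i$. Indeed, a semistable object $E=\bigoplus_iE_i$ satisfies
\[
|Z(E)|=\sum_i|Z(E_i)|\ge C\sum_i\lVert v(E_i)\rVert\ge C\lVert v(E)\rVert .
\]
Moreover, the HN factors of any $E$ are direct sums of those of the $\pi_iE$. Hence the Bridgeland distance between two split stability conditions is the maximum of the distances between their restrictions. In particular, gluing and restriction are continuous.
\end{rem}

\subsection{Bounded generation and breadth}
It is convenient to allow a class of objects in place of a single generator.

\begin{defn}\label{D:breadth}
A class of objects $\cG$ \emph{generates $\cC$ boundedly} if there is an integer $c\ge0$ such that every object is a summand of an object of $[\cG]_{\ge0}*[\cG]_{\le c}$. We call $\cC$ \emph{boundedly generated} if this holds for a single object.

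Let $d\ge1$ be an integer. Such a class has \emph{breadth at most $d$} if, in addition, the following holds. Let $H$ be a cohomological functor from $\cC$ to an essentially small Abelian category, with $H(\cG[i])=0$ for $0\le i<d$. Then $H=H_-\oplus H_+$, where
\[
H_+(\cG[i])=0\ \text{ for }i\ge0,\qquad H_-(\cG[i])=0\ \text{ for }i<d.
\]
\end{defn}

By shifting, every object is then a summand of an object of $[\cG]_{\ge p}*[\cG]_{\le p+c}$, for any $p\in\bZ$. Likewise, any $d$ consecutive integers can replace $0,\dots,d-1$. Applying $\pi_i$ shows that $\pi_i\cG$ generates a factor $\cC_i$ boundedly, with the same $c$.

\begin{lem}\label{L:change}
Suppose $\cG\subset[\cG']_{[-a,a]}$ and $\cG'\subset[\cG]_{[-a,a]}$. If $\cG$ generates boundedly, then so does $\cG'$. If $\cG$ has breadth at most $d$, then $\cG'$ has breadth at most $d+2a$. In particular, bounded generation and finiteness of breadth do not depend on the choice of generator.
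\end{lem}

\begin{proof}
We have $[\cG]_{\ge a}*[\cG]_{\le a+c}\subset[\cG']_{\ge0}*[\cG']_{\le c+2a}$. Suppose $H(\cG'[i])=0$ for $-a\le i<d+a$. Then $H(\cG[i])=0$ for $0\le i<d$, so $H=H_-\oplus H_+$. The functor $H_+$ vanishes on $\cG'[i]$ for $i\ge a$, hence for $i\ge-a$. The functor $H_-$ vanishes on $\cG'[i]$ for $i<d-a$, hence for $i<d+a$.
\end{proof}

The next lemma replaces \cite[Prop.~3.2]{HLJR}, whose proof uses smoothness and a Serre functor.

\begin{lem}\label{L:hombound}
Let $\cG$ generate $\cC=\langle\cC_1,\dots,\cC_n\rangle$ boundedly, and let $\cP_i$ be slicings of the $\cC_i$. Suppose there is $w\ge0$ with $\pi_i\cG\subset\cP_i(-\infty,w]$ for $i<n$ and $\pi_i\cG\subset\cP_i[-w,\infty)$ for $i>1$. (This is automatic if $\cG$ is one object.) Then there is $b$ such that
\[
\Hom(\cP_i(\phi),\cP_j(\psi))=0\qquad\text{whenever }i\le j\text{ and }\phi-\psi>b.
\]
\end{lem}

\begin{proof}
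We use induction on $j-i$, starting with $b=0$ for $i=j$. Let $i<j$, and suppose that $b'\ge0$ works for the pairs $(k,j)$ with $i<k\le j$. Let $f\colon E\to F$ be a morphism with $E\in\cP_i(\phi)$, $F\in\cP_j(\psi)$ and $\phi-\psi>2w+c+b'$. Choose an integer $p$ with
\[
\psi+w+b'<p<\phi+1-w-c.
\]
The object $K=\Cone(f)$ is a summand of an object of $U*L$, with $U\in[\cG]_{\ge p}$ and $L\in[\cG]_{\le p+c}$. Let $u\colon U\to K$ be the induced map. Let $\lambda$ and $\rho$ be the projections to $\langle\cC_1,\dots,\cC_i\rangle$ and $\langle\cC_{i+1},\dots,\cC_n\rangle$, and let $\delta\colon\lambda\to\rho[1]$ be the natural connecting map. Then $\lambda K=E[1]$, $\rho K=F$ and $\delta_K=\pm f[1]$.

The phases of $\pi_iL$ are less than $\phi+1$. Together with semiorthogonality this gives $\Hom(E[1],\lambda L)=0$, so $\lambda(u)$ is a split epimorphism by (F2). For $k>i$ the phases of $\pi_kU$ exceed $\psi+b'$. Hence $\Hom(\pi_kU,F)=0$, by induction if $k\le j$ and by semiorthogonality if $k>j$. So $\rho(u)=0$. Now $\delta_K\circ\lambda(u)=\rho(u)[1]\circ\delta_U=0$, and therefore $f=0$.
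\end{proof}

\subsection{The correspondence}
We first treat t-structures. A gap makes the heart a product. Tilting one of its two factors widens the gap, so the new heart is again a product, and this process can be repeated indefinitely.

\begin{prop}\label{P:heart}
Let $\cG$ have breadth at most $d$. Let $\cB$ be the heart of a bounded t-structure such that $H^i(G)=0$ for $G\in\cG$ and $0\le i<d$. Put $G_+=\tau^{<0}G$ and $G_-=\tau^{\ge d}G$, and let $\cC_\pm$ be the thick subcategory generated by the objects $G_\pm$. Then $\cC=\langle\cC_-,\cC_+\rangle$, and $\cB$ is the product of the Abelian categories $\cB\cap\cC_-$ and $\cB\cap\cC_+$.
\end{prop}

\begin{proof}
\emph{The heart is a product.} Apply Definition~\ref{D:breadth} to $H=H^0\colon\cC\to\cB$. Since $H$ is the identity on $\cB$, the projection onto $H_-$ restricts to an idempotent endomorphism of the identity functor of $\cB$. Thus $\cB=\cB_-\times\cB_+$, where $\cB_\pm$ consists of the objects of $\cB$ killed by $H_\mp$. The maps $E\leftarrow\tau^{\le0}E\to H(E)$ show that $H_\pm(E)$ is the component of $H(E)$ in $\cB_\pm$. Hence the cohomology objects of $G_\pm$ lie in $\cB_\pm$.

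These cohomology objects generate $\cB_\pm$ as a Serre subcategory. Indeed, let $\cB^0_\pm$ be the Serre subcategory they generate. The objects with all cohomology in $\cB^0_-\times\cB^0_+$ form a thick subcategory that contains $\cG$, so they exhaust $\cC$.

\medskip
\emph{Tilting.} The pair $(\cB_+,\cB_-)$ is a torsion pair in $\cB$, so $\cB'=\cB_-[1]*\cB_+$ is the heart of a bounded t-structure \cite{HRS96}. We have
\[
H^i_{\cB'}(G_+)=H^i(G_+),\qquad H^i_{\cB'}(G_-)=H^{i-1}(G_-)[1].
\]
So $\cB'$ satisfies the hypothesis of the proposition, with the same objects $G_\pm$. By the first step, $\cB'=\cB'_-\times\cB'_+$. The inclusion $\cB_+\subset\cB'$ is exact, so $\cB_+\cap\cB'_+$ is a Serre subcategory of $\cB_+$. It contains the cohomology objects of every $G_+$, whence $\cB_+\subset\cB'_+$. Likewise $\cB_-[1]\subset\cB'_-$. As $\cB'=\cB_-[1]*\cB_+$, both inclusions are equalities.

By induction, for every $k\ge0$ there is a heart which is the product of $\cB_-[k]$ and $\cB_+$. Therefore $\Hom(\cB_+,\cB_-[k])=0$ for $k\ge0$. The same is true for $k<0$ because $\cB$ is a heart.

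\medskip
\emph{Conclusion.} Let $\cD_\pm$ be the thick subcategory of objects with all cohomology in $\cB_\pm$. We have shown that $\Hom(\cD_+,\cD_-)=0$. So $\cD_+*\cD_-$ is a triangulated subcategory containing $\cB$, and $\cC=\langle\cD_-,\cD_+\rangle$. The objects $G_\pm$ are the projections of the objects of $\cG$, so they generate $\cD_\pm$. Thus $\cD_\pm=\cC_\pm$.
\end{proof}

\begin{thm}\label{T:gap}
Let $\cG$ have breadth at most $d$, and let $\theta_1,\dots,\theta_{n-1}\in\bR$ satisfy $\theta_i+d<\theta_{i+1}$. Put $I_i=(\theta_{i-1}+d,\theta_i]\cap\bR$, where $\theta_0=-\infty$ and $\theta_n=\infty$. Lemma~\ref{L:split} gives a bijection between
\begin{enumerate}
\item slicings $\cP$ of $\cC$ for which all HN phases of objects of $\cG$ lie in $\bigcup_iI_i$; and
\item decompositions $\cC=\langle\cC_1,\dots,\cC_n\rangle$ with slicings $\cP_i$ of $\cC_i$ such that $\pi_i\cG\subset\cP_i(I_i)$.
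\end{enumerate}
Under this bijection $\pi_iG$ is the truncation of $G\in\cG$ to $I_i$, and these truncations generate $\cC_i$. The same holds for pre-stability conditions, and the support property transfers as in Remark~\ref{R:support}.
\end{thm}

\begin{proof}
\emph{From (1) to (2).} For $1\le i<n$, apply Proposition~\ref{P:heart} to the heart $\cP(\theta_i+d-1,\theta_i+d]$. We get a decomposition $\cC=\langle\cC_{\le i},\cC_{>i}\rangle$. Every semistable object lies in a shift of this heart, so $\cP$ splits along the decomposition. In particular both factors are closed under taking HN factors. Thus $\cC_{\le i}$ is generated by the HN factors of objects of $\cG$ with phase $\le\theta_i$, and $\cC_{>i}$ by those with phase $>\theta_i$.

Put $\cC_i=\cC_{>i-1}\cap\cC_{\le i}$, where $\cC_{>0}=\cC_{\le n}=\cC$. These categories are semiorthogonal, because $\cC_{>i}$ decreases with $i$. Splitting a semistable object successively at $i=1,\dots,n-1$ writes it as a direct sum of objects of the $\cC_i$. Hence $\cC=\langle\cC_1,\dots,\cC_n\rangle$, and $\cP$ splits along this decomposition. The truncation of $G$ to $I_i$ lies in $\cC_i$, so it equals $\pi_iG$.

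\medskip
\emph{The data in (2) satisfy \eqref{E:star} when $n=2$.} Put $\cB_i=\cP_i(\theta_1+d-1,\theta_1+d]$. Then $\pi_1G$ has cohomology in degrees $\ge d$, and $\pi_2G$ in degrees $<0$. It suffices to prove that $\Hom(\cB_1,\cB_2[k])=0$ for $k\le1$. By Lemma~\ref{L:hombound} this holds for $k\ll0$.

Suppose it holds for all $k\le l$, where $l\le0$. Then $\Hom^{\le0}(\cB_1,\cB_2[l])=0$, so $\cB=\cB_2[l]*\cB_1$ is the heart of a bounded t-structure on $\cC$ by \cite[Lem.~2.1]{CP10}. With respect to $\cB$, the object $\pi_1G$ lies in degrees $\ge d$ and $\pi_2G$ lies in degrees $<l\le0$. So Proposition~\ref{P:heart} applies, with $\cC_-=\cC_1$ and $\cC_+=\cC_2$. It shows that $\cB=\cB_1\times\cB_2[l]$, whence
\[
\Hom(\cB_1,\cB_2[l+1])=\Ext^1_{\cB}(\cB_1,\cB_2[l])=0.
\]
The claim follows by induction on $l$.

\medskip
\emph{The same for general $n$.} Call $s_1\le\dots\le s_n$ \emph{good} if \eqref{E:star} holds after raising the phases of each $\cP_i$ by $s_i$. Good sequences exist by Lemma~\ref{L:hombound}. Given one, fix $k<n$, and glue the raised slicings to slicings of $\langle\cC_1,\dots,\cC_k\rangle$ and $\langle\cC_{k+1},\dots,\cC_n\rangle$. Now lower the phases of the second by $s_{k+1}-s_k$. The two projections of $\cG$ then have phases $\le\theta_k+s_k$ and $>\theta_k+s_k+d$. By the case $n=2$, the sequence obtained by subtracting $s_{k+1}-s_k$ from $s_{k+1},\dots,s_n$ is again good. Doing this for each $k$ produces a constant good sequence, which proves \eqref{E:star}.

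So the $\cP_i$ glue to a slicing $\cP$. The HN filtration of $G$ is the concatenation of those of $\pi_nG,\dots,\pi_1G$. Hence $\cP$ is as in (1), and $\pi_iG$ is the truncation of $G$ to $I_i$. Since $\pi_i\cG$ generates $\cC_i$, the two constructions are mutually inverse.
\end{proof}

\begin{cor}\label{C:gap}
Let $G\in\cC$ have breadth at most $d$.
\begin{enumerate}
\item If $\cC$ has no nontrivial semiorthogonal decomposition, then for every slicing, consecutive HN phases of $G$ differ by at most $d$.
\item Let $\sigma_t$ be any path in $\Stab_\Lambda(\cC)$ that satisfies Theorem~\ref{T:gap}(1) for continuous functions $\theta_i(t)$. Then the resulting decomposition is polarizable and independent of $t$.
\end{enumerate}
\end{cor}

\begin{proof}
Only the independence of $t$ needs comment. For $t$ near $t_0$, the $\sigma_{t_0}$-truncation of $G$ to $I_i(t_0)$ has its $\sigma_t$-phases within $d/3$ of $I_i(t)$. So it is also the $\sigma_t$-truncation of $G$ to $I_i(t)$.
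\end{proof}

\section{Generators of finite breadth}\label{S:breadth}

\subsection{Preliminaries on homological algebra}
A cohomological functor splits when objects can be truncated in both directions.

\begin{lem}\label{L:functor}
Let $\cU$ and $\cL$ be extension closed subcategories of a triangulated category $\cT$, with $\cU[1]\subset\cU$, $\cL[-1]\subset\cL$ and $\cT=\cU*\cL=\cL*\cU$. Let $H$ be a cohomological functor on $\cT$ that kills every morphism from an object of $\cL$ to an object of $\cU$. Then $H=H_-\oplus H_+$ with $H_+(\cU)=0$ and $H_-(\cL)=0$.
\end{lem}

\begin{proof}
Given $E$, choose triangles $U\to E\to L'$ and $L\to E\to U'$ with $U,U'\in\cU$ and $L,L'\in\cL$. Let $H_-(E)$ and $H_+(E)$ be the images of $H(U)$ and $H(L)$ in $H(E)$. By the octahedral axiom, the cone of $L\to L'$ lies in $U'*U[1]\subset\cU$, and the fiber of $U\to U'$ lies in $L'[-1]*L\subset\cL$. The hypothesis then shows that $H(L)\to H(L')$ is an epimorphism and that $H(U)\to H(U')$ is a monomorphism. The first fact gives $H_-(E)+H_+(E)=H(E)$, and the second gives $H_-(E)\cap H_+(E)=0$.

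Let $L_0\to E$ be any map with $L_0\in\cL$. Its composite with $E\to U'$ is killed by $H$, so the image of $H(L_0)$ lies in $H_+(E)$.

Let $U_0\to E$ be any map with $U_0\in\cU$. Let $K$ be the cone of $U\oplus U_0\to E$, choose a triangle $U_1\to K\to L_1$ with $U_1\in\cU$ and $L_1\in\cL$, and let $U_2$ be the fiber of $E\to L_1$. Then $U_2\in(U\oplus U_0)*U_1\subset\cU$. By the first paragraph, the image of $H(U_2)$ is a complement of $H_+(E)$. It contains the complement $H_-(E)$, so it equals $H_-(E)$. Thus the image of $H(U_0)$ lies in $H_-(E)$.

So $H_-(E)$ and $H_+(E)$ are the largest images coming from $\cU$ and $\cL$ respectively. They are therefore functorial in $E$, and have the required vanishing.
\end{proof}

We will also need to extend functors to large categories. If $\cT$ is compactly generated, then every cohomological functor from its compact objects to a Grothendieck category extends to a cohomological functor on $\cT$ that preserves coproducts \cite[\S2]{Kr00}. Given $H$ with values in $\cB$, we apply this after composing with the exact and fully faithful embedding $\cB\subset\Ind(\cB)$, and we denote the extension again by $H$. As $\cB$ is closed under summands in $\Ind(\cB)$, it suffices to split $H$ there.

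\subsection{Derived categories of Abelian categories}

\begin{prop}\label{P:abelian}
For any essentially small Abelian category $\cA$, the class $\cA\subset\Db(\cA)$ has breadth $1$. If $\cA$ has finite length and finitely many simple objects, then their sum has breadth $1$.
\end{prop}

\begin{proof}
Let $\cU=\mathrm{D}^{\le0}=[\cA]_{\ge0}$ and $\cL=\mathrm{D}^{\ge0}=[\cA]_{\le0}$. Canonical truncation gives $\Db(\cA)=\cU*\cL$, and stupid truncation gives $\Db(\cA)=\cL*\cU[1]$. Given $f\colon L\to U$ with $L\in\cL$ and $U\in\cU$, choose a triangle $L_1\to\Cone(f)\to U_1[1]$ with $L_1\in\cL$ and $U_1\in\cU$. Then $f$ factors through the fiber of $U\to U_1[1]$. This fiber lies in both $U_1*U$ and $L*L_1$, hence in $\cA$. So Lemma~\ref{L:functor} applies to any $H$ with $H(\cA)=0$. The last claim is Lemma~\ref{L:change} with $a=0$.
\end{proof}

Recall that $G$ is a \emph{strong generator} if there is $N$ such that every object is a summand of an object of some $S_1*\dots*S_N$, where each $S_k$ is a finite sum of shifts of $G$ \cite{BvdB03}.

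\begin{lem}\label{L:strong}
Let $G$ be a strong generator with $\Hom(G[i],G)=0$ for $i\gg0$. Then $G$ generates boundedly, and the heart of any bounded t-structure lies in $[G]_{[-a,a]}$ for some $a$.
\end{lem}

\begin{proof}
Suppose the vanishing holds for $i>b\ge0$. Given $p\in\bZ$, write $S_k=S_k'\oplus S_k''$, where $S_k'$ collects the summands $G[i]$ with $i>p+k(b+1)$. For $k<l$ we have $\Hom(S'_l,S''_k[1])=0$. So (F1) gives
\begin{equation}\label{E:stairs}
S_1*\dots*S_N\subset(S'_1*\dots*S'_N)*(S''_1*\dots*S''_N)\subset[G]_{>p}*[G]_{\le p+N(b+1)}.
\end{equation}
This proves the first claim. Now let $E$ lie in the heart, and let $G$ have cohomology in degrees $[-w,w]$. By \eqref{E:stairs} with $p=w$ and (F2), $E$ is a summand of an object of $S''_1*\dots*S''_N$. Apply \eqref{E:stairs} to this product with $p=-w-1-N(b+1)$. Then (F2) shows that $E\in[G]_{[p,\,w+N(b+1)]}$.
\end{proof}

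\begin{cor}\label{C:schemes}
Let $X$ be a separated, quasi-excellent, Noetherian scheme of finite dimension, and let $Y\subset X$ be closed. Let $\Coh_YX$ be the category of coherent sheaves supported on $Y$. Then $\Db(\Coh_YX)$ has a generator, and every generator has finite breadth.
\end{cor}

\begin{proof}
Give $Y$ its reduced structure and let $\iota\colon Y\to X$ be the inclusion. By \cite{Ao21}, the bounded derived category of coherent sheaves on a scheme with the stated properties has a strong generator. Let $G$ be one for $Y$. Then $\Coh Y\subset[G]_{[-a,a]}$ by Lemma~\ref{L:strong}. Every object of $\Coh_YX$ is an iterated extension of objects of $\iota_*\Coh Y$, so $\Coh_YX\subset[\iota_*G]_{[-a,a]}$. Now use Proposition~\ref{P:abelian} and Lemma~\ref{L:change}.
\end{proof}

\subsection{Smooth dg-categories}
The smooth and proper categories considered in \cite{HLJR} have generators \cite[Cor.~2.13]{TV07}, so they are covered by the next result.

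\begin{prop}\label{P:smooth}
If $R$ is a smooth dg-algebra over a field, then every generator of $\Perf(R)$ has finite breadth.
\end{prop}

\begin{proof}
By Lemma~\ref{L:change} it suffices to treat the generator $R$. By smoothness, the diagonal bimodule is a retract, in the derived category, of a semifree bimodule $M=\bigoplus_{j=1}^NR\otimes v_j\otimes R$. Here $dv_j$ is a finite sum of terms $a\otimes v_i\otimes b$, with $i<j$ and $a,b$ homogeneous. Put
\[
\Phi(E)=E\otimes_RM=\bigoplus_jE\otimes v_j\otimes R.
\]
This functor on dg-modules preserves quasi-isomorphisms. On $\mathrm{D}(R)$ there are natural maps $s\colon\mathrm{id}\to\Phi$ and $q\colon\Phi\to\mathrm{id}$ with $qs=1$.

Call a family of subcomplexes $E_1,\dots,E_N\subset E$ \emph{closed} if $E_j\,a\subset E_i$ for each term $a\otimes v_i\otimes b$ of each $dv_j$. Then $\Phi(E_\bullet)=\bigoplus_jE_j\otimes v_j\otimes R$ is a dg-submodule of $\Phi(E)$. It has a finite filtration with quotients quasi-isomorphic to $H^*(E_j)\otimes v_j\otimes R$. Choose an integer $D>0$ larger than every $|\deg a|$, and put $c_j=(N+1-j)D$. If $E_\bullet$ is closed, then so are the family of canonical truncations $\tau^{\le c_j}E_j$ and the family of stupid truncations $E_j^{\ge-c_j}$. Finally, represent $s_R$ by a cocycle $\sum_lx_l\otimes v_{j_l}\otimes y_l$ with the $x_l$ homogeneous. Fix an integer $c$ larger than every $|\deg x_l|$ and every $ND+|\deg v_j|$.

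\medskip
\emph{Bounded generation.} The module $\Phi(E)$ is the filtered union of the $\Phi(E_\bullet)$ over finite-dimensional closed families. If $E$ is perfect, then $s_E$ factors through one of them, so $E$ is a summand of it. The submodule defined by the $\tau^{\le c_j}E_j$ lies in $[R]_{\ge-c}$, and the quotient lies in $[R]_{\le c}$.

\medskip
\emph{Splitting.} Suppose $H(R[i])=0$ for $|i|\le c$, and extend $H$ to $\mathrm{D}(R)$. Let $\Phi'(E)$ and $\Phi''(E)$ be the submodules defined by the families $\tau^{\le c_j}E$ and $E^{\ge-c_j}$. Their sum is $\Phi(E)$. Their intersection $K$ is a finite extension of coproducts of objects $R[i]$ with $|i|<c$. So $H(K)=H(K[1])=0$, and therefore
\[
H\Phi(E)=H\Phi'(E)\oplus H\Phi''(E).
\]
The projection $\varepsilon$ onto the first summand is natural for maps of dg-modules. It is therefore natural on the localization $\mathrm{D}(R)$.

Consider the endomorphism $e=H(q)\,\varepsilon\,H(s)$ of $H$. In $R[i]$ the element $x_l$ has degree $\deg x_l-i$. So $s_{R[i]}$ factors through $\Phi'(R[i])$ if $i>c$, and through $\Phi''(R[i])$ if $i<-c$. Hence $e=1$ on $H(R[i])$ for $i>c$, and $e=0$ on $H(R[i])$ for $i\le c$. In particular $e(1-e)$ vanishes on every $H(R[i])$. The objects $E$ such that $e(1-e)$ is nilpotent on each $H(E[i])$ form a thick subcategory, so they include all perfect modules. Since $x^k$ and $(1-x)^k$ generate the unit ideal of $\bZ[x]$, for perfect $E$ we get a functorial decomposition
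\[
H(E)=\ker(1-e)^k\oplus\ker e^k\qquad(k\gg0).
\]
The two summands are the required $H_-(E)$ and $H_+(E)$. So $R$ has breadth at most $2c+1$.
\end{proof}

\section{Gluing and quasi-convergence}

We recall what we need from \cite[\S2]{HLJR}. For $E\ne0$, let $\phi_\sigma(E)$ be the average of the HN phases of $E$ weighted by mass, and put $\ell_\sigma(E)=\log m_\sigma(E)+\ii\pi\phi_\sigma(E)$. Given a path $\sigma_t$, a nonzero object is \emph{limit semistable} if $\phi_t^+(E)-\phi_t^-(E)\to0$. The path is \emph{quasi-convergent} if
\begin{itemize}
\item[(i)] every nonzero object lies in some $A_1*\dots*A_N$, where the $A_k$ are limit semistable and $\liminf_t(\phi_t(A_k)-\phi_t(A_{k+1}))>0$; and
\item[(ii)] $z_t/(1+|z_t|)$ converges whenever $z_t=\ell_t(E)-\ell_t(F)$ with $E$ and $F$ limit semistable.
\end{itemize}
For limit semistable objects, write $E\isim F$ if $\phi_t(E)-\phi_t(F)$ stays bounded; otherwise this difference tends to $\pm\infty$. Write $E\sim F$ if $\ell_t(E)-\ell_t(F)$ converges. The objects whose factors in (i) are all $\isim E$ form a subcategory $\cC^E$. These subcategories, ordered by growth of phase, form a semiorthogonal decomposition of $\cC$.

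When $\sim$ and $\isim$ agree, $\cC^E$ carries a pre-stability condition $\sigma_E$. Its semistable objects are the limit semistable $F\sim E$, and $\ell_{\sigma_E}(F)=\lim_t(\ell_t(F)-\ell_t(E))$. In this case we say that the path \emph{recovers} the decomposition and the $\sigma_E$. The path is \emph{numerical} if the groups $v(\cC^E)$ are linearly independent. A numerical path has the \emph{support property} exactly when every $\sigma_E$ does.

\subsection{All quasi-convergent paths are eventually glued}
If the phases of each $\pi_iG$ lie in an interval of bounded length, then bounded generation is enough to force a splitting.

\begin{prop}\label{P:clusters}
Let $G$ generate $\cC=\langle\cC_1,\dots,\cC_n\rangle$ boundedly, with constant $c$, and put $G_i=\pi_iG$. Let $b\ge0$ satisfy $\Hom(G_i[k],G_j)=0$ for all $i,j$ and all $k>b$. Let $\cP$ be a slicing of $\cC$ with $G_i\in\cP[a_i-w,a_i+w]$ for some integers $a_i$ and $w\ge0$. If
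\[
a_{i+1}-a_i>b+2w+2c+3\qquad\text{for all }i,
\]
then $\cP$ splits along the decomposition.
\end{prop}

\begin{proof}
Let $E\in\cP(\phi)$ with $0\le\phi<1$, and let $p\in\bZ$. Since $G_i$ generates $\cC_i$ boundedly, we can choose $E_i'\in\cC_i$ with
\[
\pi_iE\oplus E_i'\in U_i*L_i,\qquad U_i\in[G_i]_{\ge p-a_i},\qquad L_i\in[G_i]_{\le p+c-a_i}.
\]
For $i<j$ we have $a_j-a_i-c-1>b$, so $\Hom(U_i,L_j[1])=0$. By (F1),
\[
E\oplus\bigoplus_iE_i'\in U_n*L_n*\dots*U_1*L_1\subset(U_n*\dots*U_1)*(L_n*\dots*L_1).
\]
Thus $E$ is a summand of an object of $U*L$, where $\pi_iU=U_i$ and $\pi_iL=L_i$. Moreover $U\in\cP[p-w,\infty)$ and $L\in\cP(-\infty,p+c+w]$. By (F2), $E$ is a summand of $L$ when $p=w+1$, and a summand of $U$ when $p=-w-c-1$. Therefore
\[
\pi_iE\in[G_i]_{\ge-w-c-1-a_i}\cap[G_i]_{\le w+c+1-a_i}.
\]
For $i<j$ the hypothesis now gives $\Hom(\pi_iE,\pi_jE[1])=0$. So $E\cong\bigoplus_i\pi_iE$.
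\end{proof}

\begin{thm}\label{T:eventual}
Let $\cC$ be boundedly generated and let $\sigma_t$ be a quasi-convergent path in $\Stab_\Lambda(\cC)$. Then its decomposition has finitely many factors $\cC_1,\dots,\cC_n$. For $t\gg0$ we have $\sigma_t=\gl(\sigma_{1,t},\dots,\sigma_{n,t})$, where $\sigma_{i,t}$ is a continuous path in $\Stab_{\Lambda_i}(\cC_i)$.
\end{thm}

\begin{proof}
Let $G$ be a generator. Each factor is nonzero and is generated by the corresponding projection of $G$. Only finitely many of these projections are nonzero, so there are finitely many factors $\cC_i=\cC^{E_i}$. The category $\cC$ has a bounded t-structure, so there is $b$ as in Proposition~\ref{P:clusters}.

Put $a_i(t)=\lfloor\phi_t(E_i)\rfloor$. The object $G_i$ is a finite extension of limit semistable objects $\isim E_i$. Hence there is $w$ with $G_i\in\cP_t[a_i(t)-w,a_i(t)+w]$ for all $t\gg0$. Since $a_{i+1}(t)-a_i(t)\to\infty$, Proposition~\ref{P:clusters} shows that $\sigma_t$ splits for $t\gg0$. The rest is Remark~\ref{R:support}.
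\end{proof}

\subsection{Recovering polarizable decompositions}

\begin{thm}\label{T:recover}
Let $\cC=\langle\cC_1,\dots,\cC_n\rangle$ be boundedly generated, with nonzero factors and $\Lambda=\bigoplus_i\Lambda_i$. Let $\sigma_i\in\Stab_{\Lambda_i}(\cC_i)$. Let $z_i\colon[0,\infty)\to\bC$ be continuous functions such that, for $i<j$, the quotient $(z_j-z_i)/(1+|z_j-z_i|)$ tends to a point of the unit circle with positive imaginary part. Then
\[
\gl(z_1(t)\cdot\sigma_1,\dots,z_n(t)\cdot\sigma_n)
\]
is defined for $t\gg0$, and is a numerical quasi-convergent path with the support property. It recovers the decomposition, and each $\sigma_i$ up to the action of $\bC$.
\end{thm}

\begin{proof}
For $i<j$ we have $\Im(z_j-z_i)\to\infty$. So \eqref{E:star} holds for $t\gg0$ by Lemma~\ref{L:hombound}. Lemma~\ref{L:split} and Remark~\ref{R:support} then give a continuous path in $\Stab_\Lambda(\cC)$.

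The remaining checks are as in \cite[Thm.~3.15]{HLJR}. For fixed $E$ and $t\gg0$, the HN filtration of $E$ is the concatenation of the $\sigma_i$-HN filtrations of $\pi_nE,\dots,\pi_1E$. Hence the limit semistable objects are exactly the $\sigma_i$-semistable objects, for the various $i$, and (i) holds. A $\sigma_i$-semistable object has $\ell_t(E)=\ell_{\sigma_i}(E)+z_i(t)$. This gives (ii), and shows that $\sim$ and $\isim$ agree, that $\cC^E=\cC_i$, and that $\sigma_E=(-\ell_{\sigma_i}(E))\cdot\sigma_i$. The path is numerical because $\Lambda=\bigoplus_i\Lambda_i$.
\end{proof}

One can take $z_j(t)=\ii jt$. With this choice, \eqref{E:star} holds for all $t\ge0$ if it holds at $t=0$. So any stability condition as in Theorem~\ref{T:gap}(1) is the starting point of a quasi-convergent path, for the lattice $\bigoplus_i\Lambda_i$, that recovers the same decomposition.

\begin{cor}
Let $\cC$ have a strong generator $G$. A decomposition of $\cC$ comes from a quasi-convergent path, for some $\Lambda$, if and only if it is polarizable and $\Hom(G[i],G)=0$ for $i\gg0$.
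\end{cor}

\begin{proof}
The vanishing holds as soon as $\cC$ has a bounded t-structure. Now apply Lemma~\ref{L:strong} and the two theorems above.
\end{proof}

\subsection{The generation hypothesis cannot be dropped}
For $a\ge1$, let $\cK_a$ be the bounded derived category of the Kronecker quiver with $a$ arrows over a field $k$. Then $\cK_a=\langle S,T\rangle$ for an exceptional pair with $\Hom^*(S,T)=k^a$ in degree $0$. For $\Im w>0$ there is a stability condition $\tau_w$, continuous in $w$, for which $S$ and $T$ are stable with $\ell(S)=0$ and $\ell(T)=w$ \cite[\S3]{Ma07}. It splits along $\langle S,T\rangle$ when $\Im w>\pi$. When $\Im w<\pi$, it is given up to rotation by the heart of quiver representations with simple objects $T$ and $S[1]$.

Let $\cC=\bigoplus_{m\ge0,\,a\ge1}\cK_a$, and let $(S_{m,a},T_{m,a})$ be the pair in the summand indexed by $(m,a)$. Then $\cC=\langle\cC_1,\cC_2\rangle$, where $\cC_1$ is generated by the $S_{m,a}$ and $\cC_2$ by the $T_{m,a}$. Define $v\colon K_0(\cC)\to\bZ^2$ by $v(S_{m,a})=e_1$ and $v(T_{m,a})=e_2$. The category $\cC$ is proper, and using the same split $\tau_w$ on every summand gives a stability condition on it. Define stability conditions $\sigma_1$ on $\cC_1$ and $\sigma_2$ on $\cC_2$ by
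\[
\ell_{\sigma_1}(S_{m,a})=0,\qquad\ell_{\sigma_2}(T_{m,a})=-2\pi\ii m.
\]

\begin{prop}\label{P:counter}
\leavevmode
\begin{enumerate}
\item No quasi-convergent path in $\Stab_{\bZ^2}(\cC)$ recovers $\langle\cC_1,\cC_2\rangle$ and $\sigma_1,\sigma_2$ up to the action of $\bC$.
\item On the sum of the summands with $a=1$, there is a numerical quasi-convergent path with the support property that recovers the corresponding data and is not glued from them at any time.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose $\sigma_t$ is such a path. It restricts to a quasi-convergent path on each summand. By Theorem~\ref{T:eventual}, each restriction eventually splits along $\langle S_{m,a},T_{m,a}\rangle$. Suppose that this holds for $t\ge t_0$ on the summand $(0,1)$. Use the action of $\bC$ to arrange that $\ell_t(S_{0,1})=0$, and put $w(t)=\ell_t(T_{0,1})$ for $t\ge t_0$. Then $\Im w(t)\to\infty$.

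Fix $(m,a)$. For $t\gg0$ the numbers $\ell_t(S_{m,a})$ and $\ell_t(T_{m,a})-w(t)$ lie in $2\pi\ii\bZ$, and they tend to $0$ and $-2\pi\ii m$. So the restriction of $\sigma_t$ to this summand is eventually $\tau_{w(t)-2\pi\ii m}$.

Now choose $m$ with $2\pi m>\Im w(t_0)$, and let $t_1$ be the last time at which $\Im w(t)=2\pi m$. Paths of central charges lift uniquely, so the description above holds for all $t>t_1$ and all $a$. Let $x,y\ge1$ and take $a=xy$. Consider the representation whose arrows form a basis of $\Hom(k^y,k^x)$. Its class is $xe_2-ye_1$. Every subrepresentation that meets $k^y$ contains $k^x$, so it is $\tau_w$-stable for $0<\Im w<\pi$. Since semistability is closed, each class $xe_2-ye_1$ contains a $\sigma_{t_1}$-semistable object. Its central charge is $xe^{w(t_1)}-y$, and $e^{w(t_1)}$ is a positive real number. Letting $y/x\to e^{w(t_1)}$ contradicts the support property of $\sigma_{t_1}$.

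(2) In $\cK_1$ put $T'=\Cone(S\to T)$. The indecomposable objects are the shifts of $S$, $T$ and $T'$. For $s>0$ put $\eta_s=\tau_{\log2+\ii\pi s}$. The pair $(T',S[1])$ is exceptional with $\Hom^*(T',S[1])=k$ in degree $0$. So for $s<1$ there is a stability condition for which $T'$ and $S$ are stable, $\ell(S)=0$, and $\ell(T')$ is the continuous branch of $\log(2e^{\ii\pi s}-1)$ that vanishes at $s=0$. It agrees with $\eta_s$ for $0<s<1$, where all three objects are stable. This extends $\eta_s$ to all $s\in\bR$.

All stable objects have mass at least $1$, so the support property holds uniformly in $s$. Outside a compact interval, $\eta_s$ splits along $\langle S,T\rangle$ or $\langle T',S\rangle$, so the path is uniformly continuous by Remark~\ref{R:support}. Its central charge has period $2$. Hence putting $\eta_{t-2m}$ on the $m$th summand defines a continuous path of stability conditions with respect to $v$.

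On any finite sum of summands, this path eventually has the form in Theorem~\ref{T:recover}. So it is quasi-convergent and numerical, has the support property, and recovers the given data. But for any $t$ and any $m$ with $2m>t$, the object $T_{m,1}\in\cC_2$ has $S_{m,1}\in\cC_1$ as an HN factor. This cannot happen for a glued stability condition, in which the semistable objects of the factors remain semistable \cite[Prop.~2.2]{CP10}.
\end{proof}

\section{The case of smooth projective varieties}\label{S:varieties}

Let $X$ be a smooth projective variety of dimension $d\ge1$ over a field $k$, with an ample line bundle $\cO(1)$. Put $G_m=\bigoplus_{|j|\le m}\cO(j)$.

\subsection{The breadth is at most the dimension}

\begin{thm}\label{T:variety}
There is an integer $m$ such that every coherent sheaf that has $G_m$ as a summand has breadth at most $d$ in $\Db(X)$.
\end{thm}

We work in $\cT=\mathrm{D}(\QCoh X)$. An \emph{$m$-complex} is a complex of quasi-coherent sheaves that has a finite filtration by subcomplexes with quotients $V\otimes\cO(b)$, where $V$ is a complex of vector spaces and $|b|\le m$. Stupid truncations of $m$-complexes are $m$-complexes. An $m$-complex with terms in degrees $J\subset\bZ$ is a finite extension in $\cT$ of coproducts of objects $\cO(b)[-i]$, with $|b|\le m$ and $i\in J$.

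\begin{lem}\label{L:diagonal}
There is $c\ge0$ such that the following hold for all $E\in\cT$ and $s\in\bZ$.
\begin{enumerate}
\item If $H^i(X,E(a))=0$ for $i>0$ and $|a-s|\le c$, then $E$ is a summand of a $(c+|s|)$-complex in degrees $\le0$.
\item If $H^i(X,E(a))=0$ for $i\le0$ and $|a-s|\le c$, then $E$ is a summand of a $(c+|s|)$-complex in degrees $\ge1-d$.
\end{enumerate}
\end{lem}

\begin{proof}
Every coherent sheaf on $X\times X$ has a resolution by finite sums of line bundles $\cO(a)\boxtimes\cO(b)$. Since $\Ext^{2d+1}$ vanishes on $X\times X$, the sheaf is a summand, in the derived category, of the stupid truncation of this resolution to degrees $[-2d,0]$. Applying this to $\cO_\Delta$ gives a bounded complex $P$ of such sums, in degrees $\le0$. Applying it to the sheaf $\cO_\Delta^\vee[d]$, dualizing and shifting gives a bounded complex $Q$ of such sums, in degrees $\ge-d$. Both have $\cO_\Delta$ as a summand. Let $c$ bound all the $|a|$ and $|b|$ that occur in $P$ and $Q$.

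Twist $P$ and $Q$ by $\cO(s)\boxtimes\cO(-s)$, which does not change $\cO_\Delta$. Then $E$ is a summand of its integral transform with either kernel. Compute these transforms with the \v{C}ech complex $\check{C}$ of a finite affine cover of the first factor. A term $\cO(a)\boxtimes\cO(b)$ contributes $\check{C}(E(a))\otimes_k\cO(b)$. By the K\"unneth formula, the differentials of the kernel act by sums of maps $f\otimes g$, where $f$ is a chain map of \v{C}ech complexes. They are therefore compatible with canonical truncation of the \v{C}ech complexes.

In case (1), use $P$ and replace each $\check{C}(E(a))$ by its quasi-isomorphic subcomplex $\tau^{\le0}$. In case (2), use $Q$ and replace each by its quasi-isomorphic quotient $\tau^{\ge1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:variety}]
By Serre vanishing and duality, there is $r\ge0$ such that for all $j\ge r-c$ we have $H^i(X,\cO(j))=0$ for $i>0$ and $H^i(X,\cO(-j))=0$ for $i<d$. Put $m=r+2c$, and let $G$ be a coherent sheaf with $G_m$ as a summand.

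Lemma~\ref{L:diagonal}(1), applied to all shifts, shows that $\Hom^*(G,E)=0$ implies $E=0$. So $G$ generates $\Db(X)$, and it is a strong generator because $X$ is smooth \cite{BvdB03}. By Lemma~\ref{L:strong} it generates boundedly.

Let $H$ vanish on $G[i]$ for $0\le i<d$, and extend it to $\cT$. Then $H$ vanishes on every $m$-complex in degrees $[1-d,0]$. We will apply Lemma~\ref{L:functor} to
\begin{align*}
\cU&=\{E: H^i(X,E(j))=0\text{ for }i>0\text{ and }j\ge r\},\\
\cL&=\{E: H^i(X,E(-j))=0\text{ for }i\le0\text{ and }j\ge r\}.
\end{align*}
These are closed under extensions and summands, and $\cU[1]\subset\cU$, $\cL[-1]\subset\cL$. By the choice of $r$, the class $\cU$ contains the $c$-complexes in degrees $\le0$, and $\cL$ contains the $c$-complexes in degrees $\ge1-d$.

\medskip
\emph{The two truncations.} We use the usual cell attachment argument. Let $\cS$ be a set of compact objects and let $E_0=E$. Let $E_{l+1}$ be the cone of $\bigoplus S\to E_l$, where the sum runs over all maps $S\to E_l$ with $S\in\cS$. Let $B$ be the homotopy colimit of the $E_l$, and form the triangle $A\to E\to B$. Then $\Hom(\cS,B)=0$. Suppose that a functor $h=H^i(X,-\otimes\cO(j))$ vanishes on $\cS$. Then each $h(E_l)\to h(E_{l+1})$ is injective and each $h(E_l[-1])\to h(E_{l+1}[-1])$ is surjective. Passing to the colimit gives $h(A)=0$.

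Take $\cS=\{\cO(a)[i]:|a|\le c,\ i\ge0\}\subset\cU$. Then $A\in\cU$, and $B\in\cL$ by Lemma~\ref{L:diagonal}(2) with $s=0$. Next take $\cS=\{\cO(a)[i]:|a|\le c,\ i<0\}\subset\cL$. Then $A\in\cL$, and $B\in\cU$ by Lemma~\ref{L:diagonal}(1) with $s=0$. Hence $\cT=\cU*\cL=\cL*\cU$.

\medskip
\emph{$H$ kills maps from $\cL$ to $\cU$.} Apply Lemma~\ref{L:diagonal} with $s=r+c$ and with $s=-r-c$. Every object of $\cU$ is a summand of an $m$-complex $U$ in degrees $\le0$. Every object of $\cL$ is a summand of an $m$-complex $L$ in degrees $\ge1-d$. So it suffices to treat a morphism $f\colon L\to U$ in $\cT$ between two such complexes. Using stupid truncations, consider
\[
L^{\ge1}\longrightarrow L\xrightarrow{\ f\ }U\longrightarrow U^{\le-d}.
\]
The cone of the first map and the fiber of the last are $m$-complexes in degrees $[1-d,0]$. So $H$ takes the first map to an epimorphism and the last to a monomorphism. The composite is zero, because
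\[
\Hom(\cO(b)[-i],\cO(b')[j])=H^{i+j}(X,\cO(b'-b))=0\qquad\text{for }i\ge1\text{ and }j\ge d.
\]
Therefore $H(f)=0$.

\medskip
Lemma~\ref{L:functor} now gives $H=H_-\oplus H_+$ with $H_+(\cU)=0$ and $H_-(\cL)=0$. Since $G$ is a sheaf, $G[i]\in\cU$ for $i\ge d$ and $G[i]\in\cL$ for $i<0$. This completes the proof.
\end{proof}

\subsection{The constant is optimal}
Let $k=\bC$, let $X$ be the $d$-fold power of an elliptic curve, and let $\cO(1)$ be the product principal polarization, with first Chern class $h$. The Serre functor of $\Db(X)$ is a shift, so any semiorthogonal decomposition is orthogonal. As $X$ is connected, it is trivial. The next result therefore shows that $d$ cannot be lowered in Theorem~\ref{T:A} or Corollary~\ref{C:gap}.

\begin{prop}\label{P:sharp}
For every $\epsilon>0$ there is a stability condition on $\Db(X)$ such that, for every $m\ge1$, two consecutive HN phases of $G_m$ differ by more than $d-\epsilon$.
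\end{prop}

\begin{proof}
For each rational $\alpha>0$, there is a numerical stability condition on $\Db(X)$ with
\[
Z(E)=-\int_Xe^{-(1/2+\ii\alpha)h}\ch(E)
\]
by \cite[Thm.~5.9]{Liu21} and \cite[Thm.~4.5]{LMPSZ}. For $s\in\bQ$, let $F_s$ be a simple semihomogeneous bundle whose Chern character is a positive multiple of $e^{sh}$ \cite{Mu78}. Take $F_j=\cO(j)$ for $j\in\bZ$. Such bundles are stable for every numerical stability condition \cite[Cor.~2.16]{FLZ22}. For $s<s'$, the bundle $F_s^\vee\otimes F_{s'}$ is semihomogeneous with ample slope, so it has nonzero sections. Hence $\phi(F_s)\le\phi(F_{s'})$.

The number $Z(F_s)$ is a negative multiple of $(s-\frac12-\ii\alpha)^d$. Put
\[
\vartheta(s)=\frac d\pi\arg\Big(s-\frac12-\ii\alpha\Big)\in(-d,0),
\]
which is a continuous increasing function. Then $\phi(F_{s'})-\phi(F_s)$ is nonnegative and congruent to $\vartheta(s')-\vartheta(s)$ modulo $2$. So it is at least $\vartheta(s')-\vartheta(s)$ whenever the latter is less than $2$. Summing over a fine partition of $[0,1]$ gives
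\[
\phi(\cO(1))-\phi(\cO)\ge\vartheta(1)-\vartheta(0)=\frac{2d}{\pi}\arctan\frac1{2\alpha}.
\]
The right side tends to $d$ as $\alpha\to0$. Since $\phi(\cO(j))$ is monotone in $j$, these are consecutive HN phases of $G_m$.
\end{proof}

\end{document}
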